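\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{question}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\pf}{{\rm pf}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\red}{\operatorname{red}}

\begin{document}

\title{Finite type models of perfect stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
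\maketitle

Let $k$ be an algebraically closed field of characteristic $p>0$. Several important moduli problems over $k$, for instance those involving lattices over the Witt vectors, are well behaved only on perfect $k$-algebras. They define perfect schemes, spaces or stacks. One usually studies such an object by writing it as the perfection of something of finite type. Can this always be done?

Under the obvious finiteness assumption the answer is yes for schemes \cite[Sec.3]{BS} and for algebraic spaces \cite[App.A]{Zhu}. The same holds for the quotient stack of an affine scheme by an affine algebraic group (\ref{quot.exmp}). For a general stack one has to descend a whole groupoid to a finite level of the Frobenius tower while keeping it flat. To our knowledge, it has been open whether this is possible.

We show that it is not. Existence fails for normal stacks that are generically schemes, it fails for separated stacks, and it fails even \'etale locally. For stacks that are locally quotients by tori we determine exactly when a model exists.

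\section{Definition of models}

\begin{defn}[Perfect stacks]\label{perf.defn}
A $k$-scheme is {\it perfect} if its Frobenius morphism is an isomorphism. If $\cY$ is a scheme or an algebraic stack over $k$, its {\it perfection} $\cY^\pf$ is its restriction to perfect $k$-schemes. For a scheme $Y$ it is represented by the inverse limit of the Frobenius covers $Y^{1/q}\to Y$, where $q$ runs through the powers of $p$. All our stacks are quasi-compact and quasi-separated.

We follow the terminology of \cite[App.A]{Zhu}. A morphism $X\to S$ of perfect schemes is {\it perfectly smooth} if, \'etale locally on $X$, it factors through an \'etale morphism to $(\bA^n_S)^\pf$. A {\it perfect algebraic stack} is a stack $\cX$ on perfect $k$-schemes whose diagonal is representable and which admits a perfectly smooth surjection from a perfect scheme $X$. It is {\it perfectly of finite presentation}, abbreviated {\it pfp}, if $X$ can be taken to be the perfection of a scheme of finite type.
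\end{defn}

\begin{defn}[Models]
A {\it model}, or {\it deperfection}, of $\cX$ is an algebraic stack $\cY$ of finite type over $k$ together with an isomorphism $\cY^\pf\cong \cX$.

Nothing else is assumed about $\cY$. It may be nonreduced, and its inertia stack may be neither flat nor reduced.
\end{defn}

\begin{exmp}\label{quot.exmp}
Let $G$ be a smooth affine algebraic group. Suppose that $G^\pf$ acts on $\spec A$, where $A$ is the perfection of a finitely generated subalgebra. The generators lie in a finite dimensional subrepresentation $V\subset A$, and the matrix coefficients of $V$ are functions on some $G^{1/q}$. If $B\subset A$ is the subalgebra generated by $V$, then $[\spec B/G^{1/q}]$ is a model of $[\spec A/G^\pf]$.
\end{exmp}

Our first result says that nothing of the kind holds in general.

\begin{thm}\label{main.thm}
For every $p$ there are pfp algebraic stacks $\cX_1,\cX_2,\cX_3$ over $k$ with the following properties.
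\begin{enumerate}
\item $\cX_1$ is normal, irreducible and $2$-dimensional. Its diagonal is affine, a dense open substack is a scheme, and it is covered by three open substacks that have models. But $\cX_1$ has no model.
\item The diagonal of $\cX_2$ is separated and universally closed, but $\cX_2$ has no model.
\item $\cX_3$ is the classifying stack of a commutative, affine, perfectly smooth group scheme with connected fibers over a surface. There is a point $x\in\cX_3(k)$ such that, if $\cX'\to\cX_3$ is representable and \'etale and its image contains $x$, then $\cX'$ has no model.
\end{enumerate}
\end{thm}

The obstruction is explained in Section \ref{rigid.sec}. The characters of a perfect torus form a free $\bZ[1/p]$-module $N$. A model singles out a {\it lattice} in $N$, that is, a finitely generated subgroup $M$ with $M[1/p]=N$. This lattice cannot jump in a family, however badly the inertia stack of the model behaves.

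The three stacks are constructed in Section \ref{exmp.sec}. The gluing around a loop in the first two is borrowed from Grothendieck's non-isotrivial torus over a nodal curve \cite[X.1.6]{SGA3}. For the third one we need a loop with nontrivial monodromy in every \'etale neighborhood of a point, while the group scheme remains smooth at that point.

For a natural class of stacks the lattices are the only obstruction.

\begin{defn}[Lattice systems]\label{latt.defn}
A {\it toral chart} of $\cX$ is a presentation of an open substack as $[P/T^\pf]$, where $T$ is a torus and $P$ is the perfection of an affine scheme of finite type. We call $\cX$ {\it locally toral} if its diagonal is affine and it is covered by toral charts.

For $x\in \cX(k)$ let $N_x$ be the character group of the identity component of $\aut(x)$. A {\it lattice system} on $\cX$ is a choice of a lattice $M_x\subset N_x$ for every isomorphism class $x$, subject to the following condition. For every toral chart and every subtorus $S\subset T$, the image of $M_x$ in the character group of $S^\pf$ is a locally constant function of $x$ on the fixed locus $P^S$.
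\end{defn}

\begin{thm}\label{crit.thm}
A locally toral perfect stack has a model iff it has a lattice system.
\end{thm}

This is proved in Section \ref{constr.sec}. Each of our examples is singular and has a torus or an elliptic curve among its stabilizers. We do not settle the following.

\begin{question}
Does a pfp stack have a model if it is perfectly smooth over $k$? Does it have one if all its stabilizers are unipotent?
\end{question}

\section{Rigidity of stabilizers}\label{rigid.sec}

\begin{say}[Passing to a finite level]\label{limit.say}
We use two standard facts about inverse limits with affine transition maps; see \cite{Rydh}.
\begin{enumerate}
\item Let $Y$ be a scheme and $\cY$ an algebraic stack, both of finite type over $k$. Every morphism $Y^\pf\to \cY$ factors through some $Y^{1/q}$.
\item Let $G$ be an algebraic space of finite type over $k$. If $G^\pf$ is an affine (resp.\ separated) scheme, then so is $G$.
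\end{enumerate}
\end{say}

The next lemma is a form of the rigidity of groups of multiplicative type \cite[IX.6.8]{SGA3}. We give the proof because it is essential for us that $G$ need not be flat.

\begin{lem}\label{rigid.lem}
Let $C$ be a connected affine $k$-scheme of finite type, $G\to C$ an affine group scheme, $D=\spec k[\Lambda]$ a diagonalizable group scheme and $\iota:D\times C\to G$ a homomorphism. Then the subgroup scheme $\ker \iota_c\subset D$ does not depend on $c\in C(k)$.
\end{lem}

Proof. The group $D$ acts on $G$ by translations and $\iota$ is equivariant. Thus the image $B$ of $\iota^*:\cO(G)\to \cO(C)[\Lambda]$ is graded:
$$
B=\bigoplus_{\lambda\in\Lambda} I_\lambda e^\lambda,\qquad I_\lambda\subset \cO(C) \mbox{ ideals.}
$$
Since $\iota$ is a homomorphism, the comultiplication maps $B$ into the image of $B\otimes_{\cO(C)} B$. It sends $ae^\lambda$ to $ae^\lambda\otimes e^\lambda$, hence $I_\lambda=I_\lambda^2$. As $C$ is Noetherian and connected, each $I_\lambda$ is $(0)$ or $(1)$. So, for every $c$, the image of $\cO(G_c)\to k[\Lambda]$ is spanned by the $e^\lambda$ with $I_\lambda=(1)$. This image determines $\ker\iota_c$. \qed

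\begin{defn}\label{L.defn}
Let $\cY$ be a model of $\cX$, where $\cX$ has affine diagonal. Let $x\in\cX(k)$, let $T$ be a torus with character group $\Lambda$, and let $\iota:T^\pf\to \aut_{\cX}(x)$ be an injective homomorphism.

By (\ref{limit.say}), $\aut_\cY(x)$ is affine and $\iota$ comes from a homomorphism $T^{1/q}\to \aut_\cY(x)$ with infinitesimal kernel. Its image is a torus whose perfection is $T^\pf$. The character group of the image is a lattice
$$
M_\cY(x,\iota)\subset \Lambda[1/p].
$$
It does not depend on $q$.
\end{defn}

\begin{prop}\label{const.prop}
With $\cX,\cY$ and $T$ as above, let $C$ be a connected $k$-scheme of finite type and $g:C^\pf\to\cX$ a morphism. Let $\iota:T^\pf\times C^\pf\to\aut_\cX(g)$ be a homomorphism that is injective on every fiber. Then $M_\cY\bigl(g(c),\iota_c\bigr)$ does not depend on $c\in C(k)$.
\end{prop}

Proof. It is enough to prove local constancy, so we may assume that $C$ is affine and reduced. By (\ref{limit.say}.1), after replacing $C$ by some $C^{1/q}$, the morphism $g$ comes from $g_0:C\to\cY$. Then $G:=\aut_\cY(g_0)$ is a group algebraic space of finite type over $C$. Its perfection $\aut_\cX(g)$ is affine, so $G$ is affine by (\ref{limit.say}.2).

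After replacing $T$ and $C$ by further Frobenius covers, $\iota$ comes from a $C$-morphism $\iota_0:T\times C\to G$. It is a homomorphism, since this is true after perfection and $T\times T\times C$ is reduced. The lattice at $c$ consists of the characters of $T$ that are trivial on $\ker(\iota_0)_c$. Now apply (\ref{rigid.lem}). \qed

\section{Stacks without models}\label{exmp.sec}

The three examples of this section prove the three parts of (\ref{main.thm}).

\begin{say}[Factorizations of a function]\label{fact.say}
Let $U$ be a perfect scheme and $f\in \cO(U)$. Let $\cS(f)$ be the stack on perfect $U$-schemes whose objects are triples
$$
(L,u,v):\quad L \mbox{ a line bundle},\quad u\in H^0(L),\quad v\in H^0(L^{-1}),\quad uv=f.
$$
It is the perfection of the quotient stack of $(uv=f)\subset \bA^2_U$ by $\Gm$, acting with weights $(1,-1)$. The projection $\cS(f)\to U$ has affine diagonal and it is an isomorphism over $(f\neq0)$. Over $(f=0)$ we have the object $(\cO,0,0)$, whose automorphism group is $\Gm^\pf$.

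There are two kinds of isomorphisms over $U$.
\begin{enumerate}
\item For a unit $e$, sending $(L,u,v)$ to $(L,u,ev)$ gives $\cS(f)\cong\cS(ef)$.
\item Sending $(L,u,v)$ to $(L^p,u^p,v^p)$ gives $\cS(f)\cong \cS(f^p)$. Indeed, this is pull-back by the Frobenius of the test scheme, which is invertible.
\end{enumerate}
Both preserve $(\cO,0,0)$. On its automorphism group the first induces the identity and the second induces $t\mapsto t^p$.
\end{say}

\begin{exmp}[A normal stack]\label{normal.exmp}
On the standard affine charts $U_i=(x_i\neq 0)\subset\bP^2$ consider the functions
$$
f_0=\frac{x_1}{x_0}\Bigl(\frac{x_2}{x_0}\Bigr)^p,\qquad
f_1=\frac{x_0x_2}{x_1^2},\qquad
f_2=\frac{x_0x_1}{x_2^2}.
$$
Then $f_1/f_2$ is a unit on $U_1\cap U_2$, $f_0/f_2$ is a unit on $U_0\cap U_2$, and $f_0/f_1^p$ is a unit on $U_0\cap U_1$. Thus (\ref{fact.say}) identifies the stacks $\cS(f_i)\to U_i^\pf$ over the pairwise intersections. Over the triple intersection each of them is isomorphic to the base, so the cocycle condition is automatic. We obtain a pfp stack
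$$
\cX_1\to (\bP^2)^\pf.
$$
This morphism has affine diagonal, hence so does $\cX_1$. It is an isomorphism outside the triangle $C=(x_0x_1x_2=0)$.

Each $\cS(f_i)$ is the perfection of $[(uv=xy)/\Gm]$, where $(uv=xy)\subset\bA^4$ is the quadric cone. (For $i=0$ take $y=(x_2/x_0)^p$.) So $\cX_1$ is normal, irreducible and $2$-dimensional, and it is covered by three open substacks that have models.

Assume that $\cX_1$ has a model. The curve $C_i:=C\cap U_i$ is the union of the two coordinate axes, so it is connected. Apply (\ref{const.prop}) to the object $(\cO,0,0)$ of $\cS(f_i)$ over $C_i^\pf$. We get a lattice $p^{m_i}\bZ\subset\bZ[1/p]$, the same one at all points of $C_i$.

Comparing at a point of $C_1\cap C_2$ and at a point of $C_0\cap C_2$ gives $m_1=m_2=m_0$. At a point of $C_0\cap C_1$ the automorphism $t$ in $\cS(f_1)$ corresponds to $t^p$ in $\cS(f_0)$. Hence $m_1=m_0+1$, a contradiction.
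\end{exmp}

\begin{exmp}[A separated stack]\label{sep.exmp}
Let $E$ be an ordinary elliptic curve defined over ${\mathbb F}_p$ and $F:E\to E$ its Frobenius endomorphism over $k$. Then $F$ is an automorphism of $E^\pf$. With $C$ and $C_i$ as in (\ref{normal.exmp}), glue the group schemes $E^\pf\times C_i^\pf$ by $F$ over $C_0\cap C_1$ and by the identity over the other two intersections. The triple intersection is empty. We get a perfectly smooth group scheme $A\to C^\pf$ which is separated and universally closed. Hence the same is true of the diagonal of $\cX_2:=BA$.

Assume that $\cY$ is a model of $\cX_2$ and let $g:C^\pf\to \cX_2$ be the trivial torsor. For $c\in C_i(k)$, the $i$th trivialization gives a homomorphism
$$
E^\pf\to \red\aut_\cY\bigl(g(c)\bigr)
$$
that identifies $E^\pf$ with the perfection of the target. Every infinitesimal subgroup of an elliptic curve is a Frobenius kernel. So the function field of the target is $k(E)^{p^m}\subset k(E^\pf)$ for a unique integer $m=m_i(c)$.

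We claim that $m_i$ is constant on $C_i$. As in the proof of (\ref{const.prop}), after passing to Frobenius covers of $C_i$ and of $E$, the object $g$ comes from $g_0:C_i\to \cY$ and the trivialization comes from a homomorphism
$$
\iota:E\times C_i\to G:=\aut_\cY(g_0).
$$
Here $G$ is a separated scheme by (\ref{limit.say}.2). The kernel of $\iota$ is a closed subscheme supported on the zero section, so it lies in $\ker(F^n)\times C_i$ for some $n$. Since $E$ is ordinary, $\ker(F^n)\cong\mu_{p^n}$. Furthermore, $\iota$ maps $\ker(F^n)\times C_i$ to the $n$th Frobenius kernel of $G\to C_i$, which is finite over $C_i$. By (\ref{rigid.lem}), $\ker\iota_c$ is independent of $c$, proving the claim.

The gluing gives $m_0=m_2=m_1$ and $|m_0-m_1|=1$. This is again a contradiction.
\end{exmp}

These two stacks have models locally. In the last example a torus degenerates to a unipotent group. We find two automorphisms of the torus, each of which degenerates to the identity along a suitable curve, and which have no invariant lattice in common.

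\begin{exmp}[A local example]\label{local.exmp}
In the construction all schemes are replaced by their perfections, and we omit this from the notation.

For a function $f$ on $\bA^2_{xy}$ let
$$
H_f:=(1+fv\neq 0)\subset \bA^2_{xy}\times\bA^1_v,\qquad v*v':=v+v'+fvv'.
$$
This is a commutative, affine, perfectly smooth group scheme over $\bA^2$ with connected fibers. Over $(f\neq0)$ the character $t=1+fv$ identifies it with $\Gm$. Set
$$
f_1=x+y^{2p},\qquad f_2=x^2+y,\qquad H:=H_{f_1}\times_{\bA^2} H_{f_2},
$$
with coordinates $v_1,v_2$ and characters $t_i=1+f_iv_i$.

Over the punctured $x$-axis consider the automorphism $\alpha(t_1,t_2)=(t_1t_2,t_2)$. Here $t_1=1+xv_1$ and $t_2=1+x^2v_2$, so
$$
\alpha(v_1,v_2)=\bigl((1+x^2v_2)v_1+xv_2,\ v_2\bigr).
\eqno{(\ref{local.exmp}.1)}
$$
Over the punctured $y$-axis consider $\beta(t_1,t_2)=(t_1,t_1^{1/p}t_2)$. Here $t_1^{1/p}=1+y^2v_1^{1/p}$ and $t_2=1+yv_2$, so
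$$
\beta(v_1,v_2)=\bigl(v_1,\ (1+y^2v_1^{1/p})v_2+yv_1^{1/p}\bigr).
\eqno{(\ref{local.exmp}.2)}
$$
The formulas show that $\alpha$ and $\beta$ extend to group automorphisms over the whole axes, and that both are the identity over the origin. Together they give an automorphism $\gamma$ of $H|_D$, where $D=(xy=0)$.

Let $S=\bigl(z(z-xy)=0\bigr)\subset\bA^3$. It consists of two copies of $\bA^2$ glued along $D$. Let $G\to S$ be the affine scheme obtained by gluing two copies of $H$ along $H|_D$ by means of $\gamma$. (For such push-outs and their compatibility with flat morphisms see \cite{Ferrand} or \cite[Sec.6]{Kollar}.)
\medskip

{\it Claim.} $G\to S$ is a perfectly smooth group scheme.
\medskip

Proof. Formula (\ref{local.exmp}.1) makes sense for all $(x,y)$. It defines an automorphism $\tilde\alpha$ of the open set $(1+x^2v_2\neq0)\subset \bA^2_{xy}\times\bA^2_{v_1v_2}$, which is the identity where $x=0$. Similarly, (\ref{local.exmp}.2) defines an automorphism $\tilde\beta$ of $(1+y^2v_1^{1/p}\neq 0)$, which is the identity where $y=0$.

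Thus $\tilde\beta\circ\tilde\alpha$ is an open embedding, over $\bA^2_{xy}$, of a neighborhood of $H|_D$ into $\bA^2_{xy}\times\bA^2_{v_1v_2}$, and it restricts to $\gamma$ on $H|_D$. Use it on the first copy of $H$ and use the given embedding on the second. This identifies a neighborhood of $G|_D$ in $G$ with an open subset of $S\times\bA^2$. So $G\to S$ is perfectly smooth, and in particular flat.

By flatness, $G\times_SG$ is the push-out of its restrictions to the two components of $S$. Since $\gamma$ is a homomorphism, the two group structures glue. \qed
\medskip

Set $\cX_3:=BG$ and let $x_0$ be its point over the origin. Let $\cX'\to\cX_3$ be representable and \'etale with $x_0$ in its image, and assume that $\cX'$ has a model.

The trivial torsor $S\to BG$ lifts to a morphism $g:S'\to \cX'$ on some affine \'etale neighborhood $S'\to S$ of the origin. The group $\aut(g)$ is an open subgroup of $G\times_SS'$. The fibers of $G$ are connected, so these two groups are equal.

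Let $P_1,P_2\subset S'$ be the preimages of the two planes and $L_x,L_y\subset P_1\cap P_2$ the preimages of the two axes. They are perfections of smooth schemes, so after shrinking $S'$ all four are irreducible. The open sets $P_i^\circ:=(f_1f_2\neq0)\subset P_i$ are connected and contain general points of both $L_x$ and $L_y$.

Over $P_i^\circ$ the characters $t_1,t_2$ of the $i$th copy of $H$ identify $\aut(g)$ with $\Gm^2$. By (\ref{const.prop}) we get one lattice $M_i\subset\bZ[1/p]^2$ for each $i$. Comparing them at a general point of $L_x$ and at a general point of $L_y$ gives
$$
\alpha^*M_2=M_1=\beta^*M_2.
$$
Therefore $\beta^{-1}\alpha$ preserves a lattice, and so its trace is an integer. However,
$$
\operatorname{tr}\left[
\begin{pmatrix}1&0\\-1/p&1\end{pmatrix}
\begin{pmatrix}1&1\\0&1\end{pmatrix}\right]
=2-\frac1p.
$$
This contradiction completes the proof of (\ref{main.thm}).
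\end{exmp}

\begin{rem}
By (\ref{quot.exmp}), no representable \'etale neighborhood of $x_0$ is the quotient of a pfp affine scheme by the perfection of an affine algebraic group. Also, on no \'etale neighborhood of the origin is $G$ the perfection of a flat group scheme of finite type over a base of finite type. Indeed, the classifying stack of such a group scheme would be a model, because over a perfect base its torsors correspond to those of its perfection.
\end{rem}

\section{Construction of models}\label{constr.sec}

In this section we prove (\ref{crit.thm}). Local models exist by (\ref{quot.exmp}), but they involve choices and there is no reason for them to glue. We first make only the stabilizers of finite type. A lattice system does this canonically, so the pieces glue. The structure sheaf is cut down afterwards.

\begin{say}[Charts and gradings]\label{grad.say}
Let $[P/T^\pf]$ be a toral chart with $P=\spec A$, and let $N$ be the character group of $T^\pf$. The action is a grading $A=\bigoplus_{n\in N}A_n$. By (\ref{quot.exmp}) it is the perfection of a torus action of finite type. In particular, only finitely many subtori occur as identity components of stabilizers.

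For $y\in P(k)$ let $\Sigma_y\subset N$ be the monoid of degrees of the homogeneous functions that do not vanish at $y$. If $\Sigma_y^{\rm gp}$ is the group it generates, then the character group of $\aut(y)$ is $N/\Sigma_y^{\rm gp}$. This is a finitely generated $\bZ[1/p]$-module, and $N_y$ is its quotient by torsion.

For a lattice $\Lambda\subset N$ set
$$
A_\Lambda:=\bigoplus_{\lambda\in\Lambda}A_\lambda,\qquad T_\Lambda:=\spec k[\Lambda],\qquad
\cU(P,\Lambda):=[\spec A_\Lambda/T_\Lambda].
$$
Every element of $A$ has a $q$th power in $A_\Lambda$ for some $q$. Thus $\cU(P,\Lambda)$ is an algebraic stack with perfection $[P/T^\pf]$. Usually it is not Noetherian.

Given a lattice system, we call $(P,\Lambda)$ {\it adapted} if the image of $\Lambda$ in $N_y$ is $M_y$ for every $y\in P(k)$.
\end{say}

\begin{lem}\label{adapt.lem}
A locally toral stack with a lattice system is covered by finitely many adapted charts.
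\end{lem}

Proof. Take a toral chart and $x\in P(k)$. The surjection $N\to N_x$ splits, so some lattice $\Lambda\subset N$ maps onto $M_x$. For each of the finitely many subtori $S$ that occur as identity components of stabilizers, remove from $P$ those connected components of $P^S$ that do not contain $x$. What remains is an invariant open neighborhood $P^\circ$ of $x$.

Let $y\in P^\circ(k)$ and let $S$ be the identity component of its stabilizer. Then $x$ and $y$ lie in the same connected component of $P^S$. By (\ref{latt.defn}), $M_y$ is the image of $M_x$, hence also the image of $\Lambda$.

The ideal of $P\setminus P^\circ$ is graded, so it contains a homogeneous function $h$ with $h(x)\neq0$. The open set $(h\neq 0)$ gives an adapted chart around $x$. Finitely many such charts suffice by quasi-compactness. \qed

\begin{lem}\label{indep.lem}
Let $(P,\Lambda)$ and $(P',\Lambda')$ be adapted charts of the same open substack $\cU$, and set $P'':=P\times_\cU P'$. Then $(P'',\Lambda\oplus\Lambda')$ is adapted, and the projection
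$$
\cU(P'',\Lambda\oplus\Lambda')\to \cU(P,\Lambda)
$$
is an isomorphism.
\end{lem}

Proof. The image of $\Lambda\oplus\Lambda'$ in $N_y$ is $M_y+M_y=M_y$, which proves the first assertion.

Write $P''=\spec A''$ and $B:=A''_{\Lambda\oplus\Lambda'}$. Since $P''\to P$ is a $(T')^\pf$-torsor, the part of $A''$ of $N'$-degree $0$ is $A$. Hence the part of $B$ of $\Lambda'$-degree $0$ is $A_\Lambda$. We need to show that $\spec B\to\spec A_\Lambda$ is a $T_{\Lambda'}$-torsor. Equivalently, for each $\lambda'\in\Lambda'$, the elements of $B$ of $\Lambda'$-degree $\lambda'$ should generate the unit ideal.

The map $P''\to\spec B$ is a homeomorphism. So it is enough to find, for every $z\in P''(k)$, a function that does not vanish at $z$ and has degree $(\lambda,\lambda')$ for some $\lambda\in \Lambda$.

Let $y\in P(k)$ be the image of $z$. Because $P''\to P$ is a torsor, there is a homogeneous $h\in A''$ with $h(z)\neq0$, of degree $(n,\lambda')$ for some $n\in N$. Then $n+\lambda'$ is the trivial character of $\aut(y)$. As $(P',\Lambda')$ is adapted, the image of $n$ in $N_y$ lies in $M_y$.

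The torsion subgroup of $N/\Sigma_y^{\rm gp}$ has order prime to $p$, and $N/\Lambda$ is $p$-power torsion. Hence the image of $\Lambda$ in $N/\Sigma_y^{\rm gp}$ contains the torsion subgroup. As $(P,\Lambda)$ is adapted, this image is the full preimage of $M_y$. Thus there are $\sigma_1,\sigma_2\in\Sigma_y$ such that
$$
n+\sigma_1-\sigma_2\in\Lambda.
$$
Choose a power $q$ of $p$ with $q\sigma_2\in\Lambda$, and choose $h_i\in A_{\sigma_i}$ with $h_i(y)\neq0$. Then $h\,h_1h_2^{q-1}$ does not vanish at $z$, and its degree is
$$
\bigl((n+\sigma_1-\sigma_2)+q\sigma_2,\ \lambda'\bigr)\in\Lambda\oplus\Lambda'. \qed
$$

\begin{say}[Proof of (\ref{crit.thm})]
Assume first that $\cY$ is a model of $\cX$. Let $M_x$ be the character group of the torus $\red\aut_\cY(x)^0$. Every character of a subtorus extends to the ambient torus. So, for $x\in P^S$, the image of $M_x$ in the character group of $S^\pf$ is the lattice attached to $S^\pf\to\aut_\cX(x)$ in (\ref{L.defn}). It is locally constant on $P^S$ by (\ref{const.prop}). Thus the $M_x$ form a lattice system.

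Conversely, assume that a lattice system is given.
\medskip

{\it Step 1.} By (\ref{adapt.lem}) there are adapted charts $(P_i,\Lambda_i)$, $1\leq i\leq r$, that cover $\cX$. For a nonempty $I\subset\{1,\dots,r\}$ let $P_I$ be the fiber product over $\cX$ of the $P_i$ with $i\in I$. It is affine since $\cX$ has affine diagonal. Set
$$
\cU_I:=\cU\bigl(P_I,\textstyle\bigoplus_{i\in I}\Lambda_i\bigr).
$$
For $\emptyset\neq J\subset I$ we have a projection $\cU_I\to\cU_J$, and these projections are compatible with composition. By (\ref{indep.lem}), $\cU_I\to \cU_J$ is an open embedding. Its image is the open substack that corresponds to the intersection of the charts indexed by $I$.

Hence the $\cU_{\{i\}}$ glue to a quasi-compact and quasi-separated algebraic stack $\cX_M$, and $\cX_M^\pf\cong\cX$.
\medskip

{\it Step 2.} We use the following case of Rydh's approximation theorem \cite[Thm.D]{Rydh}. Suppose that a quasi-compact and quasi-separated algebraic stack over $k$ is covered by open substacks that are quotients of affine schemes by tori. Then it is an inverse limit, with affine transition maps, of algebraic stacks of finite type over $k$. (Such stacks are of global type in the sense of \cite{Rydh}.)

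In particular, $\cX_M=\spec_{\cY_0}{\mathcal A}$, where $\cY_0$ is of finite type and ${\mathcal A}$ is a quasi-coherent sheaf of algebras. Choose a smooth surjection $V\to \cY_0$ with $V$ affine and set $R:={\mathcal A}(V)$.

Let $W\to \spec R$ be the pull-back of $\coprod_i\spec (A_i)_{\Lambda_i}\to\cX_M$, where $P_i=\spec A_i$. Then $W$ is of finite type over $\coprod_i\spec (A_i)_{\Lambda_i}$, so $W^\pf$ is pfp. On the other hand, $W$ is a disjoint union of torus torsors over an open cover of $\spec R$. These have sections Zariski locally, so $\spec R$ is locally a closed subscheme of an open subscheme of $W$. It follows that $(\spec R)^\pf$ is pfp. That is, some finitely generated subalgebra of $R$ has the same perfection as $R$.

A quasi-coherent sheaf on a Noetherian stack is the union of its coherent subsheaves \cite[15.4]{LMB}. So there is a subalgebra ${\mathcal B}\subset{\mathcal A}$ of finite type with ${\mathcal B}(V)^\pf=R^\pf$. The morphism
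$$
\cX_M\to\cY:=\spec_{\cY_0}{\mathcal B}
$$
induces an isomorphism on perfections, since this can be checked after base change to $V$. Thus $\cY$ is a model of $\cX$. \qed
\end{say}

If the stabilizers have dimension at most $1$, the criterion amounts to the vanishing of a single cohomology class.

\begin{cor}\label{rank1.cor}
Let $\cX$ be a locally toral stack whose stabilizers have dimension $\leq 1$, and let $\cF\subset|\cX|$ be the closed subset where the dimension is $1$. There is a natural class
$$
o(\cX)\in H^1_{\rm Zar}(\cF,\bZ)
$$
such that $\cX$ has a model iff $o(\cX)=0$. In particular, $\cX$ has a model if the connected components of $\cF$ are irreducible.
\end{cor}

Proof. In a toral chart the preimage of $\cF$ is the disjoint union of the $P^S$, where $S$ runs through the $1$-dimensional subtori. So the $N_x$ are the stalks of a Zariski locally constant sheaf of free $\bZ[1/p]$-modules of rank $1$ on $\cF$. The group $p^\bZ\cong\bZ$ acts simply transitively on the lattices in such a module. Hence the lattices form a $\bZ$-torsor over $\cF$, and we let $o(\cX)$ be its class.

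A lattice system is a section of this torsor, so the first assertion follows from (\ref{crit.thm}). The second holds because a constant sheaf on an irreducible space is flasque. \qed
\medskip

For the stack $\cX_1$ of (\ref{normal.exmp}), $\cF$ is the triangle, $H^1_{\rm Zar}(\cF,\bZ)\cong\bZ$, and $o(\cX_1)$ is a generator.

\end{document}
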